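\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Area}{Area}

\title{Mobility and sharp bounds for topological\\charges of Pauli stabilizer codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider periodic Pauli stabilizer codes with qudits of any finite dimensions. Ruba and Yang proved that a code on the Euclidean plane with a unique ground state has a finite group $Q$ of topological charges, all of them mobile. We extend this theorem to the hyperbolic plane and give it a sharp quantitative form in both geometries. Let $K\le 0$ be the curvature and $\rho$ the logarithm of the Hilbert space dimension per unit area. If the support of every stabilizer generator has a convex hull of area at most $A$, then $\frac12\log|Q|\le \rho A/(1+|K|A/2\pi)$. Equality holds for infinitely many codes on either plane. We deduce a bound on the coarse-graining needed to move all excitations, with the optimal exponent, and a sharp bound on fracton charges in every dimension, attained by Haah's cubic code. Conversely, among finitely presented groups of virtual cohomological dimension at most two, only virtually free groups and virtual surface groups satisfy the mobility theorem.
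\end{abstract}

\tableofcontents

\section{Introduction}

A Pauli stabilizer code is a lattice spin system specified by commuting products of clock and shift matrices, called generators. A local excitation is a pattern of finitely many violated generators, and its class modulo the patterns created by local operators is its topological charge. In the toric code \cite{Kitaev} there are four charges, each of which can be carried around by string operators. In Haah's three-dimensional cubic code \cite{Haah11} there are infinitely many, and no string operator moves them.

The second behavior is impossible on the lattice $\ZZ^2$. For qubits and for qudits of prime dimension this goes back to Bomb\'in \cite{Bombin} and Haah \cite{Haah13,Haah21}. The general statement is the mobility theorem of Ruba and Yang \cite[Corollary 37]{RY24}: if a translation invariant code on $\ZZ^2$ is Lagrangian (has a unique ground state in infinite volume), or merely saturated, then its charge module $Q$ is finite. Hence a finite index subgroup of translations moves every excitation. The same authors later proved that braiding on $Q$ is non-degenerate and that the resulting anyon theory has a Lagrangian subgroup \cite{RY25}, and they extended the duality to higher dimensions \cite{RY26}. Charge modules have since been used in classification results, see e.g.\ \cite{YangYu,Song}.

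The proof in \cite{RY24} rests on the dimension theory of commutative rings, and it leaves two questions open. Firstly, it gives no estimate of $|Q|$ or of the index of the subgroup. Partition arguments of Bravyi, Poulin and Terhal \cite{BPT} control ground state degeneracies through the diameter of the generators, up to constants (see also \cite{LiangChen}). Sharp counts are known for bivariate bicycle codes, which are defined by two polynomials, so that the Bernstein--Khovanskii--Kushnirenko theorem applies \cite{Chen,HeSong}. We know of no sharp bound for general codes. Secondly, the proof does not cover hyperbolic lattices, which carry well-known codes \cite{FML,BT} but have non-commuting translations.

In this article we answer both questions. We prove the mobility theorem for periodic codes on the plane of any constant curvature $K\le0$, with arbitrary and possibly unequal qudit dimensions (Theorem \ref{thm:mob}). For Lagrangian codes we show (Theorem \ref{thm:area}) that
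\begin{equation}\label{eq:main}
\frac12\log|Q|\ \le\ \frac{\rho A}{1+|K|A/2\pi}.
\end{equation}
Here $\rho$ is the logarithm of the Hilbert space dimension per unit area, and $A$ is the largest area of the convex hull of the support of a generator. The left hand side is the logarithm of the total quantum dimension. Equality is attained on both planes, for every qudit dimension and for arbitrarily large $A$. For bivariate bicycle codes \eqref{eq:main} becomes Kushnirenko's bound \cite{Kush} on the number of common zeros of two Laurent polynomials. On the hyperbolic plane it shows that the number of anyons stays bounded however long the range of the generators is.

Two further sharp results follow. On the flat plane, for fixed qudit dimensions, all excitations are moved by a subgroup of index at most $e^{(1+o(1))\rho A}$, and index $e^{\rho A}-1$ can be necessary (Proposition \ref{prop:index} and Subsection \ref{sec:rhombic}). On $\ZZ^D$, the bound $\dim Q\le D-2$ of \cite[Proposition 25]{RY24} is refined, for Lagrangian codes, to an optimal bound on the multiplicity of $Q$ (Theorem \ref{thm:fracton}). We also prove a converse, which determines the two-dimensional groups for which the mobility theorem is true (Corollary \ref{cor:conv}).

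Our proof of mobility is geometric. It uses the duality between charges and infinite relations among generators, an idea due to Bomb\'in \cite{Bombin} which also appears in \cite{RY25}, and a descent through cochains similar to those in \cite{RY24,RY26}. The main new step behind \eqref{eq:main} is a local statement (Proposition \ref{prop:point}). Given any point of the plane, at least $\sqrt{|Q|}$ charges can be obtained by violating only those generators whose convex hulls contain that point. We prove it by lifting the code to the universal cover of the punctured plane.

Section 2 sets up the notation. Section 3 constructs string operators and proves the mobility theorem. Section 4 proves \eqref{eq:main}. Section 5 treats coarse-graining and higher dimensions, and Section 6 the converse. Examples showing that the bounds are sharp are collected in Section 7. The known facts about rings and groups that we use are stated in Appendices A and B.

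Several problems remain unsolved. Firstly, our converse is incomplete for groups of dimension at least three: Theorem \ref{thm:conv} leaves open the case of Poincar\'e duality groups without surface subgroups. Secondly, we do not classify codes on the hyperbolic plane up to circuits, nor decide which anyon theories they realize. Thirdly, for $D>2$ we bound only the module of point charges, and not the modules of extended excitations introduced in \cite{RY24}.

\section{Stabilizer codes on flat and hyperbolic planes}

Let $X$ be the complete, simply connected, oriented surface of constant curvature $K\le0$. Let $\Gamma$ be a discrete group of orientation preserving isometries which acts freely on $X$ with compact quotient $\Sigma$. Such groups, including $\ZZ^2$, will be called surface groups. Every discrete cocompact group of isometries of $X$ contains one with finite index. By the Gauss--Bonnet theorem,
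\begin{equation}\label{eq:GB}
2\pi\chi(\Sigma)=K\Area(\Sigma).
\end{equation}
We write $V^\Gamma$ and $V_\Gamma$ for the invariants and coinvariants of a $\Gamma$-module $V$.

Let $n$ be a common multiple of the qudit dimensions. The coefficient ring of main interest is $k=\ZZ_n$. For the sake of Subsection \ref{sec:fracton}, if $K=0$ we also allow $k$ to be the total ring of fractions of $\ZZ_n[\ZZ^r]$. Appendix A describes the involution of $k$ and the size $\lambda(V)$ of a $k$-module $V$ of finite length. For $k=\ZZ_n$ the involution is trivial, antilinear means linear, and $\lambda(V)=\log|V|$.

\begin{defn}
Consider a set of sites on which $\Gamma$ acts freely with finitely many orbits, together with an equivariant map to $X$ giving their positions. A Pauli module is an orthogonal direct sum $P=\bigoplus_x P_x$ over the sites. Each $P_x$ is a finitely generated $k$-module with a non-degenerate $k$-valued form $\omega$, linear in the second argument and satisfying $\omega(p,p')=-\overline{\omega(p',p)}$. The group $\Gamma$ acts on $P$ by $k$-linear isometries with $\gamma P_x=P_{\gamma x}$. The density of $P$ is
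\begin{equation}\label{eq:density}
\rho=\frac{\lambda(P_\Gamma)}{2\Area(\Sigma)}.
\end{equation}
The support of $p\in P$ is the set of positions of the sites $x$ with $p_x\ne0$.
\end{defn}

A qudit of dimension $d$ corresponds to $P_x=\ZZ_d^2$, the Pauli operators modulo phases, with commutator phase $\exp(2\pi i\,\omega/n)$. Thus $\rho$ has the meaning stated in the introduction. Our $\omega$ is the scalar part of the form used in \cite{RY24}.

\begin{defn}
Let $L^\omega$ denote the orthogonal complement of $L\subset P$. A stabilizer code is a finitely generated $k[\Gamma]$-submodule $L\subset P$ with $L\subset L^\omega$. It is saturated if $L^{\omega\omega}=L$ and Lagrangian if $L^\omega=L$.
\end{defn}

\begin{defn}
Let $L\subset P$ be any $k[\Gamma]$-submodule generated by nonzero elements $s_1,\dots,s_t$. The members of the family $S=(\gamma s_j)$, indexed by $\Gamma\times\{1,\dots,t\}$, are called generators. The hull $\Delta_s$ of $s\in S$ is the convex hull in $X$ of its support, and $A=\max_s\Area(\Delta_s)$.

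An excitation is an antilinear map $e:L\to k$ with $e(s)=0$ for all but finitely many $s\in S$. Excitations form a module $L^*$, on which $\Gamma$ acts by $(\gamma e)(l)=e(\gamma^{-1}l)$. An operator $p\in P$ creates the excitation $\partial p=\omega(\cdot,p)|_L$. The charge module is
\[
Q(L)=L^*/\partial P .
\]
We write $Q$ if $L$ is clear from the context.
\end{defn}

The modules $L^*$ and $Q$ do not depend on the choice of generators. Replacing $\Gamma$ by a subgroup of finite index changes none of $L^*,Q,\rho,A$. For $\Gamma=\ZZ^2$ and $k=\ZZ_n$ these notions agree with those of \cite{RY24}, by Lemma 5 and Proposition 13 therein.

\begin{lem}\label{lem:fg}
If $L$ is a stabilizer code, then $L^\omega$ is finitely generated over $k[\Gamma]$.
\end{lem}
\begin{proof}
If $K=0$, the ring $k[\Gamma]$ is Noetherian. If $K<0$, then $L^\omega$ is the kernel of the map $p\mapsto(\omega(s,p))_{s\in S}$ from $P$ to $\ZZ_n[\Gamma]^t$. Both modules are finitely presented over $\ZZ[\Gamma]$, so Lemma \ref{lem:surface}(3) applies.
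\end{proof}

\section{Mobility theorem}

Fix a $\Gamma$-invariant triangulation of $X$, with faces oriented like $X$, and let $c$ bound the diameters of its faces. We denote vertices, oriented edges and faces by $v$, $\epsilon$ and $f$, and the coboundary by $\delta$. Two elementary facts will be used repeatedly. Firstly, a path in $X$ can be deformed to an edge path within the faces that it meets. Secondly,
\begin{equation}\label{eq:stokes}
\sum_f(\delta b)_f=0\qquad\text{for every finitely supported $1$-cochain $b$.}
\end{equation}

\begin{defn}
A cochain $p$ with values in $P$ has width $w$ if, for every cell $\sigma$, the support of $p_\sigma$ lies in the $w$-neighborhood of $\sigma$. A cochain $e$ with values in $L^*$ has width $w$ if $\Delta_s$ lies in the $w$-neighborhood of $\sigma$ whenever $e_\sigma(s)\neq0$. Cochains of finite width are called local. They need not be $\Gamma$-equivariant.
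\end{defn}

\begin{lem}\label{lem:unif}
Let $L\subset P$ be a finitely generated submodule.
\begin{enumerate}
\item If $l$ is a local cochain with values in $L$ and $e\in L^*$, then $e(l_\sigma)=0$ for all but finitely many cells $\sigma$.
\item If $e$ is a local $0$-cochain with values in $\partial P\subset L^*$, then $e=\partial r$ for a local $0$-cochain $r$ with values in $P$.
\end{enumerate}
\end{lem}
\begin{proof}
There are finitely many orbits of cells, so it suffices to treat one orbit $\Gamma\sigma$. Let $w$ be the width of the given cochain.

1. The elements of $L$ supported in the $w$-neighborhood of $\sigma$ form a finitely generated $k$-module, say with generators $l_1,\dots,l_m$. Then $l_{\gamma\sigma}$ is a combination of the $\gamma l_i$. Each $l_i$ is a finite combination of members of $S$, so $e(\gamma l_i)=0$ for all but finitely many $\gamma$.

2. The elements of $\partial P$ which violate only generators with hulls in the $w$-neighborhood of $\sigma$ also form a finitely generated $k$-module. Let $\partial r_1,\dots,\partial r_m$ generate it. We can take for $r_{\gamma\sigma}$ a combination of the $\gamma r_i$.
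\end{proof}

For the rest of this section $L$ is a saturated code and $M=L^\omega$. We will use only that $L$ and $M$ are finitely generated and that each is the orthogonal complement of the other. Hence their roles may be exchanged.

\begin{defn}
A string system for $M$ consists of a local $0$-cochain $e$ with values in $M^*$ and a local $1$-cochain $p$ with values in $P$ such that $\partial p=\delta e$. The class of $e_v$ in $Q(M)$, which does not depend on $v$, is the charge of the system.
\end{defn}

The sum of $p$ along an edge path from $v$ to $v'$ is a string operator of bounded width which turns $e_v$ into $e_{v'}$. The closed string $l_f=(\delta p)_f$ creates no excitation, so it lies in $M^\omega=L$. By Lemma \ref{lem:unif} we may define a linear functional
\begin{equation}\label{eq:beta}
\beta(e')=\sum_f e'(l_f),\qquad e'\in L^*.
\end{equation}
It is the eigenvalue of a large closed string surrounding $e'$. Applying \eqref{eq:stokes} to $b_\epsilon=\omega(p_\epsilon,p')$ gives $\beta(\partial p')=0$ for $p'\in P$. Thus $\beta\in\Hom_k(Q(L),k)$.

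\begin{lem}\label{lem:zero}
If a string system has zero charge, then $\beta=0$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:unif}, $e=\partial r$ with $r$ local. The local cochain $b=p-\delta r$ satisfies $\partial b=0$, so it takes values in $L$, and $l=\delta b$. For $e'\in L^*$ the cochain $\epsilon\mapsto e'(b_\epsilon)$ is finitely supported, again by Lemma \ref{lem:unif}. Now use \eqref{eq:stokes}.
\end{proof}

\begin{lem}\label{lem:onto}
There exists $w$ such that every $\beta\in\Hom_k(Q(L),k)$ arises from a string system for $M$ of width $w$.
\end{lem}
\begin{proof}
All widths and radii in this proof are independent of $\beta$.

The module $L^*$ embeds in the module of finitely supported functions $S\to k$. Since $k$ is self-injective, $\beta$ extends to the latter. Hence there are $c_s\in k$ such that $\beta(e')=\sum_s e'(c_ss)$ for $e'\in L^*$. Choose an equivariant map from $S$ to the set of faces, and let $l_f$ be the sum of $c_ss$ over the finitely many $s$ sent to $f$. Then $l$ is a local $2$-cochain with values in $L$, and \eqref{eq:beta} holds.

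Fix a site $x$. As $\beta$ vanishes on $\partial P_x$ and $\omega$ is non-degenerate, $\sum_f(l_f)_x=0$. Only faces at a bounded distance from $x$ contribute to this sum. Join each of them to one fixed face near $x$ by a chain of adjacent faces, choosing the chains equivariantly in $x$. Placing $\pm(l_f)_x$ on the edges crossed by the chain of $f$ and summing over $f$, we obtain a $P_x$-valued $1$-cochain with coboundary $f\mapsto(l_f)_x$. It is supported at a bounded distance from $x$. The sum of these cochains over all sites is a local $1$-cochain $p$ with $\delta p=l$.

Let $m\in M$. The cochain $\epsilon\mapsto\omega(m,p_\epsilon)$ is finitely supported, and it is a cocycle because $\omega(m,l_f)=0$. As $X$ is simply connected, it is the coboundary of a $0$-cochain, unique up to a constant. Suppose that the cocycle is supported in a ball of radius $r$. Any two vertices outside the concentric ball of radius $r+c$ are joined by an edge path avoiding the smaller ball, so the $0$-cochain is constant on such vertices. Normalize this constant to zero and denote the resulting cochain by $v\mapsto e_v(m)$.

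This is the only finitely supported primitive, so $e_v$ is antilinear in $m$. If $m$ is a generator of $M$, the ball can be centered in its hull and $r$ can be taken independent of $m$. Hence $e$ is a local cochain with values in $M^*$. By construction $\delta e=\partial p$.
\end{proof}

\begin{theorem}\label{thm:mob}
Let $L$ be a saturated code on the flat or hyperbolic plane and let $M=L^\omega$. Then $Q(L)$ and $Q(M)$ have finite length, and every element of either module is the charge of a string system. Formula \eqref{eq:beta} defines a perfect, $\Gamma$-invariant braiding pairing
\[
B:Q(M)\times Q(L)\to k .
\]
In particular, for $k=\ZZ_n$ the group $Q(L)$ is finite, and there is a subgroup $\Gamma'\subset\Gamma$ of finite index such that $\gamma e-e\in\partial P$ for all $\gamma\in\Gamma'$ and $e\in L^*$.
\end{theorem}
\begin{proof}
The charges of string systems form a submodule $Q'\subset Q(M)$. By Lemma \ref{lem:zero}, formula \eqref{eq:beta} gives a well-defined antilinear map $Q'\to\Hom_k(Q(L),k)$. By Lemma \ref{lem:onto} it is surjective already on the charges of systems of width $w$. These form a module of finite length, because for such systems $e_v$, at a fixed vertex $v$, violates only a fixed finite set of generators. Thus $\Hom_k(Q(L),k)$ has finite length. By Lemma \ref{lem:ring} so does $Q(L)$, and by symmetry so does $Q(M)$. Moreover,
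\[
\lambda(Q(L))\le\lambda(Q')\le\lambda(Q(M)).
\]
Exchanging $L$ and $M$ shows that both inequalities are equalities. Hence $Q'=Q(M)$ and the pairing is perfect. It is invariant because $\Gamma$ acts on string systems and preserves the orientation. For $k=\ZZ_n$ we take $\Gamma'$ to be the kernel of the action on $Q(L)$.
\end{proof}

The higher charge modules of \cite{RY24} vanish on the hyperbolic plane, as they do on the flat one.

\begin{prop}
Let $k=\ZZ_n$, $R=\ZZ_n[\Gamma]$ and let $L$ be saturated. Then $\Ext_R^j(P/L,R)=0$ for $j\ge2$.
\end{prop}
\begin{proof}
Put $V^\#=\Hom_{\ZZ_n}(V,\ZZ_n)$. By Lemma \ref{lem:surface}(3), $P/L$ has a resolution by finitely generated free $R$-modules. Since $R^\#$ is flat over $\ZZ_n$,
\[
\Ext^j_R(P/L,R)^\#\cong\Tor_j^R(R^\#,P/L)\cong H_j(\Gamma,R^\#\otimes_{\ZZ_n}P/L).
\]
This vanishes for $j>2$, and for $j=2$ it is the module of invariants of $R^\#\otimes P/L$. Now $P/L\subset M^*$ embeds in a free $R$-module. Hence $R^\#\otimes P/L$ embeds in a module induced from the trivial subgroup, which has no nonzero invariants.
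\end{proof}

\section{Counting topological charges}

\subsection{Charges concentrated at a point}

For $u\in X$ let $S_u$ be the finite set of generators whose hulls contain $u$. Let $L_u\subset L$ be the $k$-span of all other generators, and let $E_u\subset L^*$ consist of the excitations vanishing on $L_u$. As $S_u$ is finite, $E_u$ is the module of all antilinear functionals on $L/L_u$.

\begin{prop}\label{prop:point}
Let $L$ be a Lagrangian code, let $u\in X$, and let $N$ be the image of $E_u$ in $Q$. If $a\in Q$ satisfies $B(a,N)=0$, then $a\in N$. Consequently,
\begin{equation}\label{eq:point}
\lambda(E_u)\ge\lambda(N)\ge\tfrac12\lambda(Q).
\end{equation}
\end{prop}
\begin{proof}
Since $B$ is perfect, the annihilator of $N$ has size $\lambda(Q)-\lambda(N)$. Thus \eqref{eq:point} follows from the first claim. To prove that claim, choose a string system $(e,p)$ of charge $a$ and let $w$ be its width.

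\emph{Step 1: a large closed string lies in $L_u$.} The module $E_u$ is finitely generated over $k$. By Lemma \ref{lem:unif}, only finitely many faces $f$ satisfy $e'(l_f)\neq0$ for some $e'\in E_u$. Take a ball centered at $u$, of radius larger than $w+c$, which contains these faces. Take a closed edge path outside this ball which winds once around it, with vertices $v_0,\dots,v_m=v_0$ and edges $\epsilon_i$ from $v_{i-1}$ to $v_i$. The path is the boundary of the finite $2$-chain $\sum_f n_ff$, where $n_f$ is its winding number around $f$. Therefore
\[
W:=\sum_{i=1}^m p_{\epsilon_i}=\sum_f n_fl_f\in L .
\]
We have $n_f=1$ for faces in the ball, so $e'(W)=B(a,[e'])=0$ for all $e'\in E_u$. By Lemma \ref{lem:ring}, $W\in L_u$. Write $W=\sum_s c_ss$, a finite sum over $s\in S\setminus S_u$.

\emph{Step 2: lifting the code.} Let $\widetilde X$ be the universal cover of $X\setminus\{u\}$. Lift the path to $\widetilde X$, with vertices $\tilde v_0,\dots,\tilde v_m$. Then $\tilde v_m=T\tilde v_0$ for a generator $T$ of the infinite cyclic deck group. Let $\widetilde P$ be the orthogonal sum of copies of $P_x$, one for each site $x$ not positioned at $u$ and each lift of its position. Summing over lifts gives a map $\pi:\widetilde P\to P$ with kernel $(T-1)\widetilde P$.

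The preimage of a convex set $C\subset X\setminus\{u\}$ is a disjoint union of sheets, each mapped homeomorphically onto $C$. An operator supported in $C$ has one lift to each sheet. If a sheet over $C$ meets a sheet over another convex set $C'$, then the two sheets agree over all of $C\cap C'$, because $C\cap C'$ is connected. So for operators $y,y'$ supported in $C,C'$ and their lifts $\tilde y,\tilde y'$,
\begin{equation}\label{eq:sheets}
\omega(\tilde y,\tilde y')=\begin{cases}\omega(y,y')&\text{if the two sheets meet,}\\0&\text{otherwise.}\end{cases}
\end{equation}

Let $\widetilde S$ be the family of lifts of generators $s\in S\setminus S_u$ to sheets over $\Delta_s$. The deck group acts freely on $\widetilde S$. For $r\in\widetilde P$ let $\tilde\partial r$ be the finitely supported function $\tilde s\mapsto\omega(\tilde s,r)$ on $\widetilde S$. By \eqref{eq:sheets}, $\tilde\partial\tilde s=0$ for every $\tilde s\in\widetilde S$.

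\emph{Step 3: lifting the string.} Let $C_i$ be the closed ball of radius $w+c$ around $v_i$. It does not contain $u$. It contains the edge $\epsilon_i$, the support of $p_{\epsilon_i}$ and the $w$-neighborhoods of $v_{i-1}$ and $v_i$. Let $\widetilde C_i$ be the sheet over $C_i$ containing the lifted edge, and let $\tilde p_i$ be the lift of $p_{\epsilon_i}$ to it.

Define a finitely supported function $\tilde e_i$ on $\widetilde S$ as follows. Put $\tilde e_i(\tilde s)=e_{v_i}(s)$ if the sheet of $\tilde s$ lies in the sheet through $\tilde v_i$ over the $w$-neighborhood of $v_i$, and $\tilde e_i(\tilde s)=0$ otherwise. Then
\[
\tilde\partial\tilde p_i=\tilde e_i-\tilde e_{i-1}.
\]
Indeed, both sides take the value $e_{v_i}(s)-e_{v_{i-1}}(s)$ on $\tilde s$ if its sheet meets $\widetilde C_i$, and both vanish on $\tilde s$ otherwise. Since $\tilde e_m=T\tilde e_0$, the operator $\widetilde W=\sum_i\tilde p_i$ satisfies $\tilde\partial\widetilde W=(T-1)\tilde e_0$.

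\emph{Step 4: moving the charge to $u$.} Choose a lift $\tilde s$ of each $s$ appearing in $W=\sum_sc_ss$. Then $\widetilde W-\sum_sc_s\tilde s$ lies in $\ker\pi$, so it equals $(T-1)r$ for some $r\in\widetilde P$. Applying $\tilde\partial$ gives
\[
(T-1)(\tilde e_0-\tilde\partial r)=0 .
\]
A finitely supported $T$-invariant function on $\widetilde S$ is zero, so $\tilde e_0=\tilde\partial r$. Summing this identity over all lifts of a generator $s\notin S_u$ gives $e_{v_0}(s)=\omega(s,\pi r)$. Hence $e_{v_0}-\partial(\pi r)$ belongs to $E_u$. Its charge is $a$.
\end{proof}

\subsection{A Gauss--Bonnet formula}

The next result shows that in negative curvature charges exist only at the expense of independent stabilizers.

\begin{prop}\label{prop:GB}
For every saturated code,
\begin{equation}\label{eq:euler}
\lambda\big((L^\omega)_\Gamma\big)+\lambda\big((L^*)_\Gamma\big)=\lambda(P_\Gamma)+\chi(\Sigma)\lambda(Q).
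\end{equation}
\end{prop}
\begin{proof}
Put $M=L^\omega$ and $H_i(V)=H_i(\Gamma,V)$. By Lemma \ref{lem:surface}, $H_2(V)\cong V^\Gamma$. Let $F$ be the module of finitely supported functions $S\to k$. Both $P$ and $F$ are induced from the trivial subgroup, so they have no nonzero invariants and no homology in positive degrees. Since $M\subset P$ and $P/M\subset L^*\subset F$, we get
\[
H_2(M)=H_2(L^*)=0,\qquad H_1(M)\cong H_2(P/M)=0 .
\]

We claim that $H_1(L^*)\cong(F/L^*)^\Gamma$ vanishes too. A function $\varphi\in F$ lies in $L^*$ if and only if $\sum_s\overline{c_s}\varphi(s)=0$ for every finite relation $\sum_sc_ss=0$. Suppose that $\gamma\varphi-\varphi\in L^*$ for all $\gamma$, and fix a relation. Then $\sum_s\overline{c_s}(\gamma\varphi)(s)$ does not depend on $\gamma$. It vanishes for all but finitely many $\gamma$, hence also for $\gamma=1$. So $\varphi\in L^*$, proving the claim.

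By Theorem \ref{thm:mob}, $L^*$ is finitely generated over $k[\Gamma]$. Thus all modules in the sequences
\[
0\to M\to P\to P/M\to0,\qquad 0\to P/M\to L^*\to Q\to0
\]
have homology of finite length. The Euler characteristic $\sum_i(-1)^i\lambda(H_i(V))$ is additive. It equals $\lambda(V_\Gamma)$ for $V=M,P,L^*$, and $\chi(\Sigma)\lambda(Q)$ for $V=Q$. This gives \eqref{eq:euler}.
\end{proof}

\begin{cor}\label{cor:hyp}
If $K<0$, every saturated code satisfies $\frac12\log|Q|\le2\pi\rho/|K|$.
\end{cor}
\begin{proof}
The left hand side of \eqref{eq:euler} is non-negative. Substitute \eqref{eq:GB} and \eqref{eq:density}.
\end{proof}

\subsection{The area bound}

\begin{theorem}\label{thm:area}
Let $L$ be a Lagrangian code of density $\rho$ on the plane of curvature $K\le0$. If the hulls of its generators have area at most $A$, then
\[
\frac12\lambda(Q)\le\frac{\rho A}{1+|K|A/2\pi}.
\]
\end{theorem}
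\begin{proof}
Only finitely many $\gamma\neq1$ satisfy $\gamma\Delta_{s_j}\cap\Delta_{s_j}\neq\emptyset$ for some $j$. As $\Gamma$ is residually finite, some normal subgroup of finite index contains none of them. By normality, its nontrivial elements move every hull off itself. Replace $\Gamma$ by this subgroup and let $s_1,\dots,s_t$ again denote representatives of the orbits in $S$. Now every hull embeds in $\Sigma$, and every $S_u$ contains at most one generator from each orbit.

Consider the periodization map
\[
\Pi:L^*\to k^t,\qquad(\Pi e)_j=\sum_{\gamma\in\Gamma}e(\gamma s_j),
\]
and let $V$ be its image. On the one hand, $V$ is a quotient of $(L^*)_\Gamma$. On the other hand, $\Pi e$ lists the values on $s_1,\dots,s_t$ of the antilinear functional $l\mapsto\sum_\gamma e(\gamma l)$ on $L_\Gamma$. Hence $\lambda(V)$ is at most $\lambda((L^*)_\Gamma)$ and at most $\lambda(L_\Gamma)$. Averaging these two bounds and using Proposition \ref{prop:GB} with $L^\omega=L$, we obtain
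\begin{equation}\label{eq:V}
\lambda(V)\le\frac{\lambda(P_\Gamma)+\chi(\Sigma)\lambda(Q)}2=\Area(\Sigma)\left(\rho-\frac{|K|}{4\pi}\lambda(Q)\right).
\end{equation}

For a submodule $U\subset k^t$, consider the elements of $U$ whose coordinates after the $j$-th vanish. Their $j$-th coordinates form an ideal of $k$; let $m_j(U)$ be its size. Then $\lambda(U)=\sum_jm_j(U)$, and $m_j$ is monotone in $U$.

For $u\in X$ let $J(u)$ be the set of $j$ such that $u\in\Gamma\Delta_{s_j}$. The map $\Pi$ is injective on $E_u$, and elements of $\Pi E_u$ have zero coordinates outside $J(u)$. By Proposition \ref{prop:point},
\[
\frac12\lambda(Q)\le\lambda(\Pi E_u)\le\sum_{j\in J(u)}m_j(V).
\]
Integrating over $u$ in a fundamental domain of $\Gamma$ gives
\[
\frac12\lambda(Q)\Area(\Sigma)\le\sum_{j=1}^tm_j(V)\Area(\Delta_{s_j})\le A\,\lambda(V).
\]
Insert \eqref{eq:V} and solve for $\lambda(Q)$.
\end{proof}

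\section{Coarse-graining and codes in higher dimensions}

\subsection{The mobility index}

In this subsection $k=\ZZ_n$. The mobility index $I$ of a saturated code is the index of the subgroup of $\Gamma$ acting trivially on $Q$. It is the number of unit cells which must be merged before every translation moves every excitation.

\begin{prop}\label{prop:index}
\begin{enumerate}
\item For every $n$ and $\varepsilon>0$ there is a constant $C$ such that every Lagrangian code over $\ZZ_n$ on the flat plane satisfies
\[
I\le C\,e^{(1+\varepsilon)\rho A}.
\]
\item If $K<0$, there is a subgroup of finite index in $\Gamma$, depending only on $\Gamma$ and $\rho/|K|$, which acts trivially on the charges of every saturated code of density at most $\rho$.
\end{enumerate}
\end{prop}
\begin{proof}
1. By Theorem \ref{thm:area} it suffices to prove $I\le C|Q|^{(1+\varepsilon)/2}$. Assume $Q\neq0$ and let $R=\ZZ_n[\Gamma]$, with the antipode $\overline\gamma=\gamma^{-1}$. Let $\mathfrak m_1,\dots,\mathfrak m_t$ be the maximal ideals containing the annihilator of $Q$. The fields $R/\mathfrak m_i$ are the distinct composition factors of $Q$, so $\prod_i|R/\mathfrak m_i|\le|Q|$. Since $B$ is perfect and invariant, the antipode preserves the annihilator of $Q$ and permutes the $\mathfrak m_i$.

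If $\mathfrak m\neq\overline{\mathfrak m}$, the actions of $\Gamma$ on $R/\mathfrak m$ and on $R/\overline{\mathfrak m}$ have the same kernel. Its index is less than $|R/\mathfrak m|^{1/2}|R/\overline{\mathfrak m}|^{1/2}$. If $\mathfrak m=\overline{\mathfrak m}$, the antipode induces an automorphism of order one or two of the field $R/\mathfrak m$. Then $\Gamma$ acts through elements $z$ with $z\overline z=1$, of which there are at most $2|R/\mathfrak m|^{1/2}$. Thus the subgroup $\Gamma_1$ acting trivially on all composition factors has index at most $2^t|Q|^{1/2}$.

The ring $R$ has a finite number $t_0=t_0(n,\varepsilon)$ of maximal ideals of index less than $2^{4/\varepsilon}$. Hence $t\le t_0+\frac\varepsilon4\log_2|Q|$, and $2^t\le2^{t_0}|Q|^{\varepsilon/4}$.

Let $\ell\le\log_2|Q|$ be the length of $Q$ over $R$. For $\gamma\in\Gamma_1$ we have $(\gamma-1)^\ell Q=0$. Put $N=n\prod_{q|n}q^{\lfloor\log_q\ell\rfloor}$, the product being over primes. For $1\le j\le\ell$ the binomial coefficient $\binom Nj=\frac Nj\binom{N-1}{j-1}$ is divisible by $n$, so $\gamma^N$ acts trivially on $Q$. As $\Gamma_1\cong\ZZ^2$, we get $I\le N^22^t|Q|^{1/2}$. Finally, $N$ is bounded by a polynomial in $\log|Q|$ depending only on $n$.

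2. By Corollary \ref{cor:hyp}, the stabilizer of any charge has index at most $e^{4\pi\rho/|K|}$. A finitely generated group has finitely many subgroups of bounded index. Take their intersection.
\end{proof}

\subsection{Fracton charges}\label{sec:fracton}

Consider a Lagrangian code on $\ZZ^D$, $D\ge2$, in the sense of \cite{RY24}, with qudits placed periodically in $\mathbb R^D$. Put
\[
R=\ZZ_n[x_1^{\pm1},\dots,x_D^{\pm1}],\qquad R'=\ZZ_n[x_3^{\pm1},\dots,x_D^{\pm1}],
\]
and let $k$ be the total ring of fractions of $R'$. The module $Q$ may now be infinite. Its multiplicity $\lambda(k\otimes_{R'}Q)$ counts charges per unit volume in the last $D-2$ directions. For example, for a stack of planar codes it is the logarithm of the number of charges of one layer.

\begin{theorem}\label{thm:fracton}
Let $d$ be the dimension of the Hilbert space of a unit cell. Suppose that the support of each generator, projected to the first two coordinates, has a convex hull of area at most $A$. Then
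\[
\lambda(k\otimes_{R'}Q)\le2A\log d .
\]
\end{theorem}
\begin{proof}
Equip $P$ with the $R'$-valued form obtained from the $R$-valued form of \cite{RY24} by keeping the terms of degree zero in $x_1$ and in $x_2$. Treat each $\ZZ^{D-2}$-orbit of qudits as one site, positioned at its projection. Then $k\otimes_{R'}P$ is a Pauli module over $k$ for $\Gamma=\ZZ^2$. An orbit of qudits of dimension $n_j$ contributes $(k/n_jk)^2$, which has size $2\log n_j$. Hence $\rho=\log d$.

Clearing denominators shows that $k\otimes_{R'}L$ is Lagrangian. Its generators are those of $L$, and their hulls have area at most $A$. An excitation $e$ of $k\otimes_{R'}L$ is the same as the antilinear $k[\Gamma]$-valued functional $l\mapsto\sum_\gamma e(\gamma l)\gamma$, as in \cite[Lemma 5]{RY24}. Since $L$ is finitely presented over $R$, taking such duals commutes with localization. Therefore $Q(k\otimes_{R'}L)\cong k\otimes_{R'}Q$, and Theorem \ref{thm:area} applies with $K=0$.
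\end{proof}

\section{Lattices with only mobile excitations}

In this section $k=\ZZ_n$. The definitions of codes and charges do not involve the positions of sites, so they make sense for any finitely generated group $\Lambda$ in place of $\Gamma$. We call a code on $\Lambda$ mobile if every charge has a finite $\Lambda$-orbit. Immobile excitations are known to occur on products of trees \cite{MS}. We show that they occur on every two-dimensional lattice which is neither a tree nor a plane, in the precise sense of Corollary \ref{cor:conv}.

\begin{lem}\label{lem:stack}
Let $L$ be a code on a subgroup $G\subset\Lambda$, and let $L'$ be the induced code on $\Lambda$, which consists of one copy of $L$ for each coset. If $L$ is saturated or Lagrangian, so is $L'$. If $L'$ is mobile, then $L$ is mobile, and either $Q(L)=0$ or $G$ has finite index.
\end{lem}
\begin{proof}
Orthogonal complements are computed separately in each copy. An excitation violates finitely many generators, so $Q(L')=\bigoplus_{\Lambda/G}Q(L)$. The stabilizer in $\Lambda$ of a nonzero element of the summand $Q(L)$ is its stabilizer in $G$.
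\end{proof}

\begin{lem}\label{lem:toric}
Let $G$ be a one-ended group of type FP and let $q$ be a prime. There is a least $j$ with $H^j(G,\FF_q[G])\neq0$, and $j\ge2$. This module is a direct summand of the charge module of a Lagrangian code on $G$ with $q$-dimensional qudits.
\end{lem}
\begin{proof}
Take a finite resolution of $\FF_q$ by finitely generated projective $\FF_q[G]$-modules. If all $H^j(G,\FF_q[G])$ vanished, the dual complex would be contractible. Then so would be the resolution, although its homology is $\FF_q$. Hence $j$ exists, and $j\geq2$ because $G$ has one end.

Now let $(C_\bullet,d_\bullet)$ be a resolution of $\FF_q$ by finitely generated free modules. Regard each $C_i$ as the space of finitely supported functions on a free $G$-set, with the usual dot product. The transposed complex computes $H^\bullet(G,\FF_q[G])$. Put
\[
P=C_{j-1}\oplus C_{j-1},\qquad\omega\big((a,b),(a',b')\big)=a\cdot b'-b\cdot a',\qquad L=\im d_j\oplus\im d_{j-1}^{\mathrm T}.
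\]
Then $L^\omega=\ker d_{j-1}\oplus\ker d_j^{\mathrm T}$, which equals $L$ by exactness and by the minimality of $j$. Excitations of the first summand of $L$ are the elements of $C_j$ orthogonal to $\ker d_j=\im d_{j+1}$. So this summand contributes $\ker d_{j+1}^{\mathrm T}/\im d_j^{\mathrm T}=H^j(G,\FF_q[G])$ to $Q$.
\end{proof}

\begin{theorem}\label{thm:conv}
Suppose that $\Lambda$ has a finitely presented subgroup of finite index which is of type FP. Let $q$ be a prime.
\begin{enumerate}
\item If $\Lambda$ is virtually free or virtually a surface group, every saturated code on $\Lambda$ has finitely many charges.
\item Suppose that every Lagrangian code on $\Lambda$ with $q$-dimensional qudits is mobile. Then $\Lambda$ is virtually free, or virtually a surface group, or it contains no surface group and is virtually a Poincar\'e duality group over $\FF_q$ of dimension at least three.
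\end{enumerate}
\end{theorem}
\begin{proof}
1. We may pass to a subgroup of finite index. For a surface group, position the sites equivariantly in $X$ and apply Theorem \ref{thm:mob}. A finitely generated free group embeds with infinite index in a surface group, so in that case $Q=0$ by Lemma \ref{lem:stack}.

2. The given subgroup of type FP is torsion-free. If it is not free, it has a one-ended free factor $G$ by Lemma \ref{lem:groups}(1). Being a retract, $G$ is finitely presented and of type FP. Apply Lemma \ref{lem:stack} to the code of Lemma \ref{lem:toric}. We find that $G$ has finite index in $\Lambda$ and that $H^j(G,\FF_q[G])$ contains a nonzero finite submodule.

If $j=2$, a subgroup $G'\subset G$ of finite index fixes a nonzero element of $H^2(G,\FF_q[G])\cong H^2(G',\FF_q[G'])$. By Lemma \ref{lem:groups}(2), $\Lambda$ is virtually a surface group. If $j\ge3$, then $G$ is a Poincar\'e duality group over $\FF_q$ of dimension $j$ by Lemma \ref{lem:groups}(3). Finally, Lemmas \ref{lem:stack} and \ref{lem:toric} show that any surface group contained in $\Lambda$ has finite index.
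\end{proof}

\begin{cor}\label{cor:conv}
Let $\Lambda$ be finitely presented and of virtual cohomological dimension at most two. The following are equivalent:
\begin{enumerate}
\item every saturated code on $\Lambda$ has finitely many charges;
\item every Lagrangian qubit code on $\Lambda$ is mobile;
\item $\Lambda$ is virtually free or virtually a surface group.
\end{enumerate}
\end{cor}
\begin{proof}
Clearly 1 implies 2. A finitely presented group of cohomological dimension at most two is of type FP, so Theorem \ref{thm:conv} applies. Its last alternative is excluded by the dimension.
\end{proof}

\section{Examples}

The first four examples show that our bounds are attained. The last one shows that the Lagrangian condition cannot be dropped from Theorem \ref{thm:area}. On the flat plane we take $\Gamma=\ZZ^2$ with unit cell of area one, write $R=\ZZ_n[x^{\pm1},y^{\pm1}]$, and use the polynomial notation of \cite{Haah13,RY24}. An overline denotes the antipode.

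\subsection{Bivariate bicycle codes}

Let $f,g\in R$ be a regular sequence, let $P=R^4$, and let $L$ be generated by
\begin{equation}\label{eq:BB}
(f,\ g,\ 0,\ 0)^{\mathrm T},\qquad(0,\ 0,\ \overline g,\ -\overline f)^{\mathrm T}.
\end{equation}
Exactness of the Koszul complex shows that $L$ is Lagrangian and free, so
\[
Q\cong R/(f,g)\oplus R/(\overline f,\overline g).
\]
Here $\rho=2\log n$. Let $n$ be prime, place both qudits at the lattice points, and suppose that a convex polygon $\Delta$ contains all exponents of $f$ and $g$. Then \eqref{eq:main} reads
\[
\dim_{\ZZ_n}R/(f,g)\le2\Area(\Delta),
\]
which is Kushnirenko's bound \cite{Kush}. For this special family the mixed area used in \cite{Chen,HeSong} can give a smaller bound.

\subsection{Rhombic codes}\label{sec:rhombic}

Let $n$ be arbitrary. In \eqref{eq:BB} take $g=y-1$, and let $f\in\ZZ_n[x]$ be monic of degree $m\ge1$ with invertible constant term. Then $|Q|=n^{2m}$. Place the two qudits of the unit cell at $(-m/2,0)$ and $(0,-1/2)$. The hull of each generator is a rhombus with diagonals $m$ and $1$, so $A=m/2$ and
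\[
\tfrac12\log|Q|=m\log n=\rho A .
\]
Thus \eqref{eq:main} is an equality for every $n$ and $m$. The choice $f=x-1$ gives the toric code. Stacks of these codes attain equality in Theorem \ref{thm:fracton} for every $D$.

If $n$ is prime and $f$ is a primitive polynomial, then $y$ acts trivially on $Q$ and $x$ acts with order $n^m-1$. Hence
\[
I=e^{\rho A}-1 .
\]
So for every prime $n$ the coefficient $1+\varepsilon$ in Proposition \ref{prop:index} cannot be replaced by any number smaller than $1$.

\subsection{Hyperbolic toric codes}

Let $K=-1$ and $m\ge5$. Tile $X$ by regular $m$-gons, with $m$ of them at each vertex, and place an $n$-dimensional qudit at the midpoint of each edge. The toric code has one generator for each vertex and one for each face. It is Lagrangian because $H_1(X,\ZZ_n)=H^1_c(X,\ZZ_n)=0$, and
\[
Q\cong H_0(X,\ZZ_n)\oplus H^2_c(X,\ZZ_n)\cong\ZZ_n^2 .
\]
The hulls of the generators are regular $m$-gons with a common side length. They tile the plane, four of them meeting at each qudit, so they are right-angled. Therefore
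\[
A=\frac{\pi(m-4)}2,\qquad\rho A=\frac m4\log n,\qquad1+\frac A{2\pi}=\frac m4 .
\]
Both sides of \eqref{eq:main} equal $\log n$. Letting $m\to\infty$ shows that the constant $2\pi$ in Corollary \ref{cor:hyp} is also optimal.

\subsection{Haah's code}

The cubic code \cite{Haah11} is given by \eqref{eq:BB} over $\FF_2[x^{\pm1},y^{\pm1},z^{\pm1}]$, with
\[
f=1+xy+yz+zx,\qquad g=1+x+y+z .
\]
With both qubits at the lattice points, the projected hulls are unit squares. Thus $A=1$, $d=4$, and the bound in Theorem \ref{thm:fracton} is $4\log2$.

Over $k=\FF_2(z)$ we can eliminate $y=1+x+z$, which turns $f$ into
\[
x^2+(1+z)x+1+z+z^2 .
\]
This polynomial is coprime to $x$ and to $1+x+z$. Hence $k[x^{\pm1},y^{\pm1}]/(f,g)$ has dimension $2$ over $k$, and $k\otimes Q$ has dimension $4$. The bound is attained.

\subsection{A saturated code which is not Lagrangian}

Let $n$ be prime and place $r+1$ qudits at each point of $\ZZ^2$. Let $b_1,\dots,b_{r+1}\in P$ be their shift operators, and let $L$ be generated by
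\[
(x-1)b_i-(y-1)b_{i+1},\qquad1\le i\le r .
\]
These elements generate the relations among the monomials of degree $r$ in $x-1$ and $y-1$. So $P/L\cong\mathfrak m^r\oplus R^{r+1}$, where $\mathfrak m=(x-1,y-1)$. This module is torsion-free. By \cite[Propositions 13 and 21]{RY24}, $L$ is saturated and $Q\cong\Ext^2_R(R/\mathfrak m^r,R)$, which has dimension $r(r+1)/2$ over $\ZZ_n$. As $A=1/2$ and $\rho=(r+1)\log n$,
\[
\tfrac12\log|Q|=\tfrac r2\,\rho A .
\]
Hence saturated codes on the flat plane satisfy no bound of the form $\log|Q|\le C\rho A$ with an absolute constant $C$.

\appendix

\section{Coefficient rings}

Let $k$ be the total ring of fractions of $\ZZ_n[\ZZ^r]$, $r\ge0$, with the involution induced by inversion in $\ZZ^r$. For $r=0$ this is $\ZZ_n$. By \cite[Lemma 7]{RY24} and its proof, $k$ is Artinian and self-injective. It is a product, over the primes $q$ dividing $n$, of local rings $k_q$ with maximal ideals $qk_q$. For a module $V=\bigoplus_qV_q$ of finite length we put
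\[
\lambda(V)=\sum_{q|n}\mathrm{length}(V_q)\log q .
\]
This quantity is additive in short exact sequences and unchanged by twisting with the involution. The following properties of commutative self-injective Artinian rings are standard, see \cite[\S15]{Lam}.

\begin{lem}\label{lem:ring}
The functor $\Hom_k(-,k)$ is exact, and every $k$-module embeds in its double dual. A module has finite length if and only if its dual does, and then the two have the same size.
\end{lem}

\section{Surface groups and duality groups}

A group has type FP if the trivial module $\ZZ$ has a finite resolution by finitely generated projective modules over its group ring. This holds, for example, if it has a finite classifying space. Such a group $G$ is a Poincar\'e duality group of dimension $j$ over a field $\FF$ if $H^i(G,\FF[G])$ is one-dimensional for $i=j$ and zero otherwise.

\begin{lem}\label{lem:surface}
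Let $\Gamma$ be a surface group with quotient surface $\Sigma$.
\begin{enumerate}
\item $\Gamma$ is residually finite.
\item For every $k[\Gamma]$-module $V$ one has $H_i(\Gamma,V)=0$ for $i>2$ and $H_2(\Gamma,V)\cong V^\Gamma$. If $V$ has finite length over $k$, then $\sum_i(-1)^i\lambda(H_i(\Gamma,V))=\chi(\Sigma)\lambda(V)$.
\item $\ZZ[\Gamma]$ is coherent: the kernel of a homomorphism between finitely presented modules is finitely presented.
\end{enumerate}
\end{lem}
\begin{proof}
Part 1 is Malcev's theorem for finitely generated linear groups. Part 2 follows from Poincar\'e duality and the cellular chain complex of the aspherical surface $\Sigma$, see \cite{Brown}. For part 3 see \cite{Wald,Aberg}. This part is not needed for Theorems \ref{thm:mob} and \ref{thm:area} when the code is Lagrangian.
\end{proof}

\begin{lem}\label{lem:groups}
Let $G$ be a finitely presented group and $\FF$ a field.
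\begin{enumerate}
\item If $G$ is torsion-free, it is a free product of a free group and finitely many one-ended groups.
\item If $H^2(G,\FF[G])$ has a one-dimensional $G$-invariant subspace, then $G$ is virtually a surface group.
\item If $G$ is of type FP and the first nonzero module $H^j(G,\FF[G])$ contains a nonzero submodule of finite dimension over $\FF$, then $G$ is a Poincar\'e duality group of dimension $j$ over $\FF$.
\end{enumerate}
\end{lem}
\begin{proof}
Part 1 combines the theorems of Grushko and Stallings \cite{Stallings}. Part 2 is due to Bowditch \cite{Bowditch}, and part 3 to Farrell \cite{Farrell}.
\end{proof}

\end{document}
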